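\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\excr}{\mathrm{ex}_{\mathrm{cr}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the maximum number of edges in topological graphs with no self-crossing even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Bondy--Simonovits theorem, an $n$-vertex graph with no cycle of length $2k$ has $O(n^{1+1/k})$ edges.
Does this bound survive if the graph is drawn in the plane and only \emph{self-crossing} cycles of length $2k$ are forbidden?
For $k=2$ the question was studied by Pinchasi and Radoi\v{c}i\'c and by Marcus and Tardos, and was recently settled by Janzer, Janzer, Methuku and Tardos.
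We prove that the answer is positive for every $k$.
In particular, the maximum number of edges is $\Theta(n^{4/3})$ when self-crossing $6$-cycles are forbidden and $\Theta(n^{6/5})$ when self-crossing $10$-cycles are forbidden.
The bound extends to theta graphs, where it is tight for every $k$ once the number of paths is large.
These results follow from a graph-theoretic theorem which generalizes the bound on intersection-reverse cyclic sequences to paths of any fixed length.
\end{abstract}

\section{Introduction}

Tur\'an-type problems for graphs drawn in the plane are a classical part of Combinatorial Geometry.
A natural way to obtain such a problem is to fix a graph $H$ and to forbid only those copies of $H$ in which two edges cross.
Even the case where $H$ is a $4$-cycle has been influential: the tools developed for it are also used for cutting pseudo-circles, for bounding incidences and for counting tangencies~\cite{MT06,JJMT,AK}.

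A \emph{topological graph} is a simple graph drawn in the plane with points as vertices and Jordan arcs as edges.
No edge passes through a vertex, and two edges have finitely many common points, each of them a common endpoint or a proper crossing.
A subgraph is \emph{self-crossing} if two of its edges, adjacent or not, cross.
Let $\ex(n,H)$ be the usual Tur\'an number, and let $\excr(n,H)$ be the largest number of edges of an $n$-vertex topological graph with no self-crossing copy of $H$.
We always have $\ex(n,H)\le\excr(n,H)$, and the two can have different orders of magnitude.
For instance, a straight-line drawing with no self-crossing path of length three can have $\Omega(n\log n)$ edges~\cite{PPTT}.

Bondy and Simonovits~\cite{BS74} proved that $\ex(n,C_{2k})=O_k(n^{1+1/k})$.
For the topological version with $k=2$, Pinchasi and Radoi\v{c}i\'c~\cite{PR03} obtained the bound $O(n^{8/5})$, and Marcus and Tardos~\cite{MT06} improved it to $O(n^{3/2}\log n)$.
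The logarithm was removed almost twenty years later.

\begin{theorem}[\cite{JJMT}]\label{thm:C4}
$\excr(n,C_4)=\Theta(n^{3/2})$.
\end{theorem}

To the best of our knowledge, the Bondy--Simonovits bound was not known to hold for $\excr(n,C_{2k})$ for any $k\ge3$.
We prove it for all $k$.

\begin{restatable}{theorem}{CycleThm}\label{thm:cycles}
For every $k\ge2$ we have $\excr(n,C_{2k})=O_k(n^{1+1/k})$.
In particular, $\excr(n,C_6)=\Theta(n^{4/3})$ and $\excr(n,C_{10})=\Theta(n^{6/5})$.
\end{restatable}

We do not claim a matching lower bound for $k\notin\{2,3,5\}$; for these values none is known for $\ex(n,C_{2k})$ either.
For theta graphs more can be said.
The graph $\theta_{k,\ell}$ consists of two vertices, its \emph{ends}, joined by $\ell$ internally disjoint paths of length $k$. Thus $\theta_{k,2}=C_{2k}$.
Faudree and Simonovits~\cite{FS83} proved that $\ex(n,\theta_{k,\ell})=O_{k,\ell}(n^{1+1/k})$, and this too carries over.

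\begin{restatable}{theorem}{ThetaThm}\label{thm:theta}
Let $k,\ell\ge2$. If no copy of $\theta_{k,\ell}$ in an $n$-vertex topological graph has two edges that cross an odd number of times, then the graph has $O_{k,\ell}(n^{1+1/k})$ edges.
Moreover, $\excr(n,\theta_{k,\ell})=\Theta(n^{1+1/k})$ for every fixed $k$ and every fixed $\ell\ge\ell_0(k)$.
\end{restatable}

Table~\ref{tab} collects these bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$H$ & $\ex(n,H)$ & $\excr(n,H)$\\ \hline
$C_4$ & $\Theta(n^{3/2})$ \cite{ERS66} & $\Theta(n^{3/2})$ \cite{JJMT}\\ \hline
$C_6$ & $\Theta(n^{4/3})$ \cite{Benson,BS74} & $\Theta(n^{4/3})$ (Theorem~\ref{thm:cycles})\\ \hline
$C_{10}$ & $\Theta(n^{6/5})$ \cite{Benson,BS74} & $\Theta(n^{6/5})$ (Theorem~\ref{thm:cycles})\\ \hline
$C_{2k}$ & $O(n^{1+1/k})$ \cite{BS74} & $O(n^{1+1/k})$ (Theorem~\ref{thm:cycles})\\ \hline
$\theta_{4,3}$ & $\Theta(n^{5/4})$ \cite{FS83,VW19} & $\Theta(n^{5/4})$ (Theorem~\ref{thm:theta})\\ \hline
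$\theta_{k,\ell}$, $\ell\ge\ell_0(k)$ & $\Theta(n^{1+1/k})$ \cite{FS83,Conlon} & $\Theta(n^{1+1/k})$ (Theorem~\ref{thm:theta})\\ \hline
\end{tabular}
\caption{Forbidding all copies of $H$ versus forbidding the self-crossing ones.}\label{tab}
\end{table}

\paragraph{A graph-theoretic theorem.}
A \emph{rotation system} of a graph assigns to every vertex a cyclic order of its edges.
For $\ell\ge3$, a copy of $\theta_{k,\ell}$ is \emph{reversing} if the cyclic order of its paths at one end is the reverse of their cyclic order at the other end.
All that we use about a drawing is that its theta graphs are reversing.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
Let $k\ge2$ and $\ell\ge3$, and let $G$ be an $n$-vertex graph with a rotation system.
If every copy of $\theta_{k,\ell}$ in $G$ is reversing, then $|E(G)|=O_{k,\ell}(n^{1+1/k})$.
\end{restatable}

The case $k=2$, $\ell=3$ is the bound of~\cite{JJMT} on intersection-reverse cyclic sequences. We do not rely on that result.

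Our starting point is the approach of Ackerman and Keszegh~\cite{AK} to tangencies.
They use the geometry only to control the \emph{bineighborhood} of a pair of vertices $x,y$, that is, the edges between $N(x)$ and $N(y)$.
They then pass from this local information to a global bound by splitting vertices, which preserves the local condition, and counting short walks.
The edges of a bineighborhood are the middle edges of the paths of length three from $x$ to $y$, so Theorem~\ref{thm:main} with $k=\ell=3$ is a statement about bineighborhoods.
In a bipartite graph its hypothesis implies that any $U\subseteq N(x)\setminus\{y\}$ and $V\subseteq N(y)\setminus\{x\}$ have at most $2(|U|+|V|)$ edges between them: order $U$ and $V$ by the rotations, and note that no diagonal of the $U\times V$ adjacency matrix has three ones.
The theorem of~\cite{AK} on sparse sub-bineighborhoods then gives $O(n^{3/2})$ edges, and it is shown there that linear sparseness alone gives nothing better.

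We keep their scheme but retain the order of the bineighborhood, and not only its size.
Vertices are split into intervals of their rotations, at a scale chosen by an extremal condition, and the closed walks of the split graph are weighted by the sharpness of their corners.
A Hilbert-type inequality shows that opposite corners of a random closed walk tend to turn in the same direction. The symmetries of the cycle show that they cannot do so this often.

\paragraph{Related work.}
Summing products of signs over $4$-cycles goes back to~\cite{PR03}, and combining this with a hierarchy of intervals goes back to~\cite{MT06}.
Making a graph nearly regular before counting is due to Erd\H{o}s and Simonovits~\cite{ES70}; the variant that splits vertices is taken from~\cite{AK}.
Applying the Cauchy--Schwarz inequality across an axis of symmetry is a standard device, see Conlon and Lee~\cite{CL17}.
Degenerate walks are handled by an argument of Janzer~\cite{Janzer}, and Lemma~\ref{lem:fourier} is a computation of the kind familiar from Hilbert's inequality~\cite[Chapter IX]{HLP}.
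For $k=2$, Theorem~\ref{thm:theta} gives $\excr(n,K_{2,\ell})=\Theta(n^{3/2})$; compare the bound $O(n^{5/3})$ for $K_{2,3}$ recorded in~\cite{AK}.

\paragraph{Organization.}
Section~\ref{sec:tools} contains the tools we need.
The results on topological graphs are derived from Theorem~\ref{thm:main} in Section~\ref{sec:top}.
Section~\ref{sec:orders} establishes an inequality for two reversed cyclic orders, which is used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}.

\section{Notations and Tools}\label{sec:tools}

We write $t_+=\max\{t,0\}$ and set $\sgn 0=0$.
A closed walk of length $2k$ is a sequence $x_0,\dots,x_{2k-1}$ with indices modulo $2k$.
For a real matrix $M$ let $\|M\|_{2k}=(\tr (MM^T)^k)^{1/(2k)}$ be its Schatten norm, and let $\|M\|$ be its operator norm.
We use the following standard facts~\cite{Bhatia}:
\begin{equation}\label{eq:holder}
|\tr(M_1\cdots M_{2k})|\le\prod_{i=1}^{2k}\|M_i\|_{2k},\qquad \|M'M\|_{2k}\le\|M'\|\,\|M\|_{2k},
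\end{equation}
and the entrywise product of positive semidefinite matrices is positive semidefinite.

A topological graph has a natural rotation system, given by the counterclockwise order of the edges at each vertex.

\begin{theorem}[Weak Hanani--Tutte Theorem~\cite{CN00,PSS07}]\label{thm:HT}
If every two edges of a topological graph cross an even number of times, then the graph has a crossing-free drawing in the plane with the same rotation system.
\end{theorem}

The next lemma is a version of a lemma of Janzer~\cite{Janzer}. We include its short proof.

\begin{lemma}\label{lem:degenerate}
Let $k\ge2$ and let $\Gamma$ be a graph with at most $N$ vertices, maximum degree at most $\Delta$, and $h>0$ closed walks of length $2k$.
Suppose that $\Gamma$ is properly colored and that no vertex has two neighbors of the same color.
Then at most $2k^2h\,(\Delta^kN/h)^{1/(2k)}$ closed walks of length $2k$ repeat a color.
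\end{lemma}

\begin{proof}
After a rotation of the indices, such a walk has $x_0$ and $x_i$ of the same color for some $2\le i\le k$.
It suffices to show that for a fixed $i$ there are at most $h(\Delta^kN/h)^{1/(2k)}$ walks of the latter kind.
Let $a(u,v)$ and $b(u,v)$ count the walks from $u$ to $v$ of length $k-1$ and $k$, respectively, and let $h'=\sum_{u,v} a(u,v)^2$.
The number in question is $\sum b(x_0,x_k)$, where the sum is over the walks $x_0,x_1,\dots,x_k$ in which $x_0$ and $x_i$ have the same color.
In such a walk $x_0$ is determined by $x_1,\dots,x_k$. Hence, summing over the same walks,
\[
\sum a(x_1,x_k)\le h',\qquad \sum\frac{b(x_0,x_k)^2}{a(x_1,x_k)}\le\Delta\sum_{u,v}b(u,v)^2=\Delta h.
\]
By Cauchy--Schwarz, $\sum b(x_0,x_k)\le\sqrt{\Delta h'h}$.
Finally, $h'$ and $h$ are the sums of the $(2k-2)$th and the $2k$th powers of the eigenvalues of $\Gamma$, so $h'\le N^{1/k}h^{1-1/k}$ by H\"older's inequality.
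\end{proof}

\begin{lemma}\label{lem:fourier}
Let $0<\nu<1$ and $\eta>0$. For every sufficiently small $\delta>0$ and all real numbers $t_1,\dots,t_m$, $z_1,\dots,z_m$,
\[
\sum_{i,j}\frac{z_iz_j}{\big(2\cosh\frac{t_i-t_j}{2}\big)^{\nu}}\le\Big(\cos\frac{\pi\nu}{2}+\eta\Big)\sum_{i,j}\frac{z_iz_j}{\big(2\sinh\frac{|t_i-t_j|+\delta}{2}\big)^{\nu}}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\cos(\pi\nu/2)$, $c(t)=(2\cosh(t/2))^{-\nu}$ and $g_\delta(t)=(2\sinh((|t|+\delta)/2))^{-\nu}$.
For $\delta>0$ the function $(\gamma+\eta)g_\delta-c$ is bounded, continuous and integrable.
By Fourier inversion it is enough to show that its Fourier transform is nonnegative.

Substituting $e^t$ and $e^{-t}$, respectively, gives Beta integrals:
\[
\hat c(\xi)=\frac{|\Gamma(\nu/2+\mathrm{i}\xi)|^2}{\Gamma(\nu)},\qquad
\hat g_0(\xi)=2\,\mathrm{Re}\,\frac{\Gamma(\nu/2+\mathrm{i}\xi)\,\Gamma(1-\nu)}{\Gamma(1-\nu/2+\mathrm{i}\xi)}.
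\]
The reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$ turns these into
\[
0<\hat c(\xi)=\gamma\,\hat g_0(\xi)/\cosh(\pi\xi).
\]
In particular, $\hat c\le\gamma\hat g_0$ and $\hat c$ decays exponentially.
By the binomial series, $g_\delta(t)=\sum_{j\ge0}a_je^{-(j+\nu/2)(|t|+\delta)}$ with $a_0=1$ and all $a_j>0$.
Every term has a positive Fourier transform, so for $\delta\le1$ the first term gives $\hat g_\delta(\xi)\ge e^{-1}\nu/(\nu^2/4+\xi^2)$.
Hence $\hat c\le\gamma\hat g_\delta$ outside a bounded interval that does not depend on $\delta$.
On this interval $\hat g_0$ is bounded away from zero, and $\hat g_\delta\to\hat g_0$ uniformly because $g_\delta\to g_0$ in $L^1$.
So there too $\hat c\le(\gamma+\eta)\hat g_\delta$ once $\delta$ is small.
\end{proof}

\section{Self-crossing cycles and theta graphs}\label{sec:top}

In this section we assume Theorem~\ref{thm:main} and deduce the two geometric results.

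\ThetaThm*

\begin{proof}
Let $\ell'=\max\{\ell,3\}$ and consider a copy of $\theta_{k,\ell'}$ in the topological graph.
Any two of its edges belong to a common copy of $\theta_{k,\ell}$, so they cross an even number of times.
By Theorem~\ref{thm:HT} the copy can be redrawn without crossings and with the same rotations.
In a crossing-free drawing of a theta graph each face lies between two consecutive paths, and a path that follows another one counterclockwise at one end follows it clockwise at the other end.
Thus the copy is reversing, and Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, Conlon~\cite{Conlon} proved that for every $k$ there is an $\ell_0(k)$ such that $\ex(n,\theta_{k,\ell_0(k)})=\Omega(n^{1+1/k})$. Any drawing of his graphs will do.
\end{proof}

\CycleThm*

\begin{proof}
The upper bound is the case $\ell=2$ of Theorem~\ref{thm:theta}.
The lower bounds follow from $\ex(n,C_6)=\Omega(n^{4/3})$ and $\ex(n,C_{10})=\Omega(n^{6/5})$~\cite{Benson}.
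\end{proof}

\section{Reversed cyclic orders}\label{sec:orders}

Fix $0<\eps<1$. For $0<\lambda<1$ we use the following bounded version of $|t|^{-\lambda}$:
\[
K_\lambda(t)=\lambda(\lambda+1)\int_\eps^\infty\frac{(r-|t|)_+}{r^{\lambda+2}}\,dr=
\begin{cases}|t|^{-\lambda}&\text{if }|t|\ge\eps,\\ \eps^{-\lambda}(1+\lambda-\lambda|t|/\eps)&\text{if }|t|\le\eps.\end{cases}
\]
We also set $K_0\equiv1$. For $0\le\lambda<1$ we have
\begin{equation}\label{eq:K}
(|t|+\eps)^{-\lambda}\le K_\lambda(t)\le\min\{|t|^{-\lambda},2\eps^{-\lambda}\},\qquad K_\lambda(t)\ge1\ \text{ for }|t|\le1.
\end{equation}
For $\lambda>0$ let $\rho$ be the measure $\lambda(\lambda+1)r^{-\lambda-2}\,dz\,dr$ on $\{(z,r): z\in\mathbb{R},\ r\ge\eps\}$.
Let $\chi_-$ and $\chi_+$ be the indicator functions of $(z-r,z]$ and $(z,z+r]$. Integrating over $z$ first gives
\begin{equation}\label{eq:even}
K_\lambda(u-u')=\int\chi_+(u)\chi_+(u')\,d\rho=\int\chi_-(u)\chi_-(u')\,d\rho .
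\end{equation}
Hence $K_\lambda(u-u')$ is a positive semidefinite kernel, as it also is for $\lambda=0$.
Similarly, for $t=u-u'>0$ we have $\int\chi_+(u)\chi_-(u')\,dz=(2r-t)_+-2(r-t)_+$. Therefore, for every $t=u-u'$,
\begin{equation}\label{eq:odd}
J_\lambda(t):=\int\big(\chi_+(u)\chi_-(u')-\chi_-(u)\chi_+(u')\big)\,d\rho=2\sgn(t)\big(K_\lambda(t/2)-K_\lambda(t)\big).
\end{equation}
In particular, $|J_\lambda|\le8K_\lambda$ everywhere, and $J_\lambda(t)=2(2^\lambda-1)\sgn(t)K_\lambda(t)$ for $|t|\ge2\eps$.

When two reversed cyclic orders are cut into linear orders, as many as half of the pairs may appear in the same order in both.
The next lemma says that the reversed pairs have a definite majority once close pairs are given more weight.

\begin{lemma}\label{lem:hilbert}
Let $\lambda,\lambda'\ge0$ with $\nu=\lambda+\lambda'\in(0,1)$, let $\eta>0$, and let $L$ be such that Lemma~\ref{lem:fourier} holds for $\nu$, $\eta$ and $\delta=1/L$.
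Let $u_1,\dots,u_m$ be distinct reals and let $v_1,\dots,v_m$ be distinct reals, such that the cyclic orders they induce on $\{1,\dots,m\}$ are reverses of each other.
Define
\[
w_{ij}=K_\lambda(u_i-u_j)K_{\lambda'}(v_i-v_j),\qquad D_{ij}=-\sgn\big((u_i-u_j)(v_i-v_j)\big)\ \ (i\ne j),\qquad D_{ii}=1.
\]
Set $T_{ij}=1$ if $\lambda>0$ and $|u_i-u_j|<2L\eps$, or if $\lambda'>0$ and $|v_i-v_j|<2L\eps$. Otherwise set $T_{ij}=0$.
Then
\[
\sum_{i,j}w_{ij}\Big(D_{ij}-\tan^2\frac{\pi\nu}{4}+4\eta+\frac{8}{\eta}T_{ij}\Big)\ge0.
\]
\end{lemma}

\begin{proof}
Relabel so that $u_1<\dots<u_m$. Then $v_r<\dots<v_1<v_m<\dots<v_{r+1}$ for some $r$.
Call $\{1,\dots,r\}$ and $\{r+1,\dots,m\}$ the two \emph{parts}. We have $D_{ij}=1$ within a part and $D_{ij}=-1$ across the parts.
If a part is empty there is nothing to prove.
Otherwise, pick $u^*$ and $v^*$ that strictly separate the parts in the respective coordinates, and put $a_i=|u_i-u^*|$ and $b_i=|v_i-v^*|$.
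Within a part we have $(a_i-a_j)(b_i-b_j)\le0$.
Let $S$ and $X$ be the total weight $w_{ij}$ of the ordered pairs within the parts and across them, respectively.
Let $W=S+X$ and $T=\sum w_{ij}T_{ij}$.

Call $i$ \emph{inner} if $\lambda>0$ and $a_i<L\eps$, or if $\lambda'>0$ and $b_i<L\eps$, and \emph{outer} otherwise.
The matrix $(w_{ij})$ is positive semidefinite with positive entries.
Two indices that are inner for the same reason have $T_{ij}=1$, so in the seminorm defined by this matrix the indicator vector of the inner indices has length at most $2\sqrt T$.
By Cauchy--Schwarz, the ordered pairs with an inner member have total weight at most
\begin{equation}\label{eq:inner}
4\sqrt{TW}\le\eta W+4T/\eta.
\end{equation}

Now consider outer indices only.
By~\eqref{eq:K}, across the parts we have $w_{ij}\le c_{ij}:=(a_i+a_j)^{-\lambda}(b_i+b_j)^{-\lambda'}$.
The matrix $(c_{ij})$ is positive semidefinite, because $(a+a')^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^\infty t^{\lambda-1}e^{-ta}e^{-ta'}dt$ for $\lambda>0$.
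Applying this to the vector that is $1$ on one part and $-1$ on the other, we see that the sum of $c_{ij}$ across the parts is at most its sum within the parts.

Put $z_i=a_i^{-\lambda/2}b_i^{-\lambda'/2}$ and $t_i=(\lambda\ln a_i-\lambda'\ln b_i)/\nu$.
Let $i,j$ be outer indices in the same part, and write $f=|\ln(a_i/a_j)|$ and $g=|\ln(b_i/b_j)|$.
Since $a$ and $b$ are oppositely ordered, $|t_i-t_j|=(\lambda f+\lambda'g)/\nu$.
The function $\ln\cosh$ is convex, so
\[
c_{ij}=z_iz_j\Big(2\cosh\frac f2\Big)^{-\lambda}\Big(2\cosh\frac g2\Big)^{-\lambda'}\le z_iz_j\Big(2\cosh\frac{t_i-t_j}2\Big)^{-\nu}.
\]
If $\lambda>0$, then $a_i,a_j\ge L\eps$, and therefore
\[
|a_i-a_j|+\eps\le\sqrt{a_ia_j}\Big(2\sinh\frac f2+\delta\Big)\le\sqrt{a_ia_j}\cdot2\sinh\frac{f+\delta}2.
\]
The analogous inequality holds for $b$ if $\lambda'>0$. By~\eqref{eq:K} and the concavity of $\ln\sinh$,
\[
w_{ij}\ge z_iz_j\Big(2\sinh\frac{f+\delta}2\Big)^{-\lambda}\Big(2\sinh\frac{g+\delta}2\Big)^{-\lambda'}\ge z_iz_j\Big(2\sinh\frac{|t_i-t_j|+\delta}2\Big)^{-\nu}.
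\]
Apply Lemma~\ref{lem:fourier} to the outer indices of each part and add~\eqref{eq:inner}.
With $\gamma=\cos(\pi\nu/2)$ we get $X\le\gamma S+2\eta W+4T/\eta$.
Since $S=W-X$, it follows that
\[
S-X=W-2X\ge\frac{1-\gamma}{1+\gamma}W-4\eta W-\frac{8T}{\eta}.
\]
As $(1-\gamma)/(1+\gamma)=\tan^2(\pi\nu/4)$, this is the claim.
\end{proof}

\section{A Bondy--Simonovits-type theorem}\label{sec:main}

We now prove the graph-theoretic theorem.

\MainThm*

The hypothesis passes to subgraphs, so at the cost of half of the edges we may assume that $G$ is bipartite, with sides $A$ and $B$.
Suppose for contradiction that $e:=|E(G)|\ge Cn^{1+1/k}$ for a large constant $C=C(k,\ell)$. Put
\[
\mu=\begin{cases}1/2&\text{if $k$ is even},\\ 2/3&\text{if }k=3,\\ 4/5&\text{if $k\ge5$ is odd}.\end{cases}
\]
In all cases $k\mu\le k-1$. The other constants are chosen in the following order, and none of them depends on $G$.
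\begin{itemize}
\item $\eta>0$ is a small absolute constant.
\item $L\ge1$ is a power of two such that Lemma~\ref{lem:fourier} holds with $\delta=1/L$ for each of the finitely many multiples $\nu$ of $\eta$ in $(0,1)$.
\item $\tau$ is an integer that is large in terms of $k,\eta,L$. We set $\eps=2^{-\tau}$ and $R=\lceil k\tau^2/\eta\rceil$.
\item $Q=(2/\eps)^2(6+8/\eta)$, $m=\max\{\ell,\lceil 1+Q/\eta\rceil\}$ and $\zeta=\eta/(2m^2Q)$.
\item $C$ is large in terms of all of the above.
\end{itemize}

\subsection{Splitting the vertices}

Cut the cyclic order at every vertex into a linear order.
For integers $p,q\ge0$, divide the edges at each vertex of $A$ into \emph{blocks} of $2^p$ consecutive edges, where the last block may be smaller.
Do the same in $B$ with blocks of $2^q$ edges.
Let $G_{p,q}$ be the graph obtained by splitting every vertex into its blocks. It has the same edges as $G$, and at most $n+e/2^p+e/2^q$ vertices.
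We keep the names $A$ and $B$ for its sides.
Let $M_{p,q}$ be its biadjacency matrix. Then
\[
H(p,q)=\|M_{p,q}\|_{2k}^{2k}
\]
is the number of its closed walks of length $2k$ that start in $A$.
Such a walk is \emph{degenerate} if its image in $G$ is not a cycle of length $2k$.

The following lemma finds a splitting in which degenerate walks are rare, and in which any further splitting destroys many closed walks.

\begin{lemma}\label{lem:scale}
There are integers $p,q\ge\tau$ and nonnegative multiples $\alpha,\beta$ of $\eta$ with the following properties, where $H=H(p,q)$.
\begin{enumerate}
\item[(i)] $\mu-4\eta\le\alpha+\beta\le\mu-\eta$.
\item[(ii)] Let $0\le i,j\le\tau$ be integers, with $i=0$ if $\alpha=0$ and $j=0$ if $\beta=0$. Then
\[H(p-i,q-j)\le2\cdot2^{-k((\alpha+\eta)i+(\beta+\eta)j)}H.\]
\item[(iii)] At most $\zeta(\eps/2)^{2k}H$ of the walks counted by $H$ are degenerate.
\end{enumerate}
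\end{lemma}

\begin{proof}
Let $d_0=2^{p_0}$ be the power of two with $e/(2n)<d_0\le e/n$.
The graph $G_{p_0,p_0}$ has at most $3e/d_0$ vertices. Its largest eigenvalue is at least its average degree, so $H(p_0,p_0)\ge(2d_0/3)^{2k}$.
Among the integer pairs with $0\le p,q\le p_0$ and $|p-q|\le R$, choose one that maximizes
\[
\log_2H(p,q)-k\mu\Big(\frac{p+q}2+\frac{(p-q)^2}{4R}\Big).
\]

Put $d=2^{\min\{p,q\}}$. Comparing with $(p_0,p_0)$ and using $k\mu\le k-1$ gives $H\ge(d/d_0)^{k-1}H(p_0,p_0)$.
The graph $G_{p,q}$ has at most $N=3e/d$ vertices and maximum degree at most $\Delta=2^Rd$. Hence
\begin{equation}\label{eq:rich}
\frac{H}{\Delta^kN}\ge\frac{(2/3)^{2k}d_0^{k+1}}{3\cdot2^{kR}e}\ge\frac{(2/3)^{2k}}{6\cdot2^{kR}}\cdot\frac{d_0^k}{n}\ge\frac{(2/3)^{2k}}{6\cdot2^{kR}}\Big(\frac C2\Big)^k,
\end{equation}
which is as large as we wish.
Color each block by its vertex in $G$. Since $G$ is simple, Lemma~\ref{lem:degenerate} applies with $h=2H$, and (iii) follows from~\eqref{eq:rich}.
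Moreover, $H\le N\Delta^{2k}$, so~\eqref{eq:rich} forces $\Delta$ to be large. Thus $p,q\ge\tau$.

Set $x=p-q$, $\alpha_0=\mu(1+x/R)/2$ and $\beta_0=\mu(1-x/R)/2$. These last two numbers are nonnegative and their sum is $\mu$.
Let $\alpha$ be the largest multiple of $\eta$ that is at most $(\alpha_0-\eta)_+$, and define $\beta$ from $\beta_0$ in the same way.
Then (i) holds.

Let $i,j$ be as in (ii). If $i>0$, then $\alpha_0\ge\alpha+\eta$, and so $x+R\ge2\eta R\ge\tau$.
Likewise, if $j>0$, then $\beta_0\ge\beta+\eta$ and $R-x\ge\tau$.
Therefore $|x-i+j|\le R$, and $(p-i,q-j)$ is one of the pairs over which we maximized. This gives
\[
\log_2H(p-i,q-j)\le\log_2H-k(\alpha_0i+\beta_0j)+\frac{k\mu(i-j)^2}{4R}.
\]
The last term is at most $1$, which proves (ii).
\end{proof}

From now on we work in $G_{p,q}$. Exchanging the names of the sides if necessary, we assume that $\alpha\ge\beta$.

\subsection{A random closed walk}

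The \emph{exponent} of a block is $\alpha$ if it is in $A$ and $\beta$ if it is in $B$.
The \emph{position} of an edge in a block is its rank there, counted from $0$, divided by $2^p$ or $2^q$, respectively. Positions lie in $[0,1)$.

Suppose that a walk passes through a block of exponent $\lambda$.
The \emph{gap} $t$ of this \emph{corner} is the position of the outgoing edge minus the position of the incoming edge.
The corner has \emph{sign} $\sgn t$ and \emph{weight} $K_\lambda(t)$. It is \emph{tight} if $\lambda>0$ and $|t|<2L\eps$.

The weight of a closed walk of length $2k$ is the product of the weights of its $2k$ corners. By~\eqref{eq:K} it lies between $1$ and $(2/\eps)^{2k}$.
Let $Z\ge H$ be the total weight of the walks counted by $H$.
Choose one of them, $x_0,\dots,x_{2k-1}$ with $x_0\in A$, with probability proportional to its weight, and let $s_i$ be the sign at $x_i$.
By Lemma~\ref{lem:scale}(iii),
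\begin{equation}\label{eq:deg}
\Pr(\text{the walk is degenerate})\le\zeta\le\eta.
\end{equation}
In a nondegenerate walk all the signs are $\pm1$.

\begin{proposition}\label{prop:tight}
The probability that some corner is tight is at most $\eta^2$.
\end{proposition}

\begin{proof}
The \emph{depth} of a corner with gap $t$ and exponent $\lambda>0$ is the largest integer $j\le\tau$ with $|t|<2^{-j}$. If $\lambda=0$, the depth is $0$.
By~\eqref{eq:K}, a corner of depth $j$ has weight at most $2\cdot2^{\lambda j}$.
Its two edges lie in equal or consecutive blocks when the block size on its side is divided by $2^j$.

Fix depths $j_0,\dots,j_{2k-1}$, and let $\lambda_i$ be the exponent at $x_i$.
The number of walks with these depths is at most $\tr(U_0M_0U_1M_1\cdots U_{2k-1}M_{2k-1})$, where
\[
M_i=M_{p-j_i,\,q-j_{i+1}}\ \text{ for even }i,\qquad M_i=M^T_{p-j_{i+1},\,q-j_i}\ \text{ for odd }i,
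\]
and $U_i$ is the $0$--$1$ matrix that records which of the smaller blocks are equal or consecutive at a common vertex of $G$.
Note that $\|U_i\|\le3$.
By~\eqref{eq:holder} and Lemma~\ref{lem:scale}(ii), the trace is at most
\[
3^{2k}\prod_i\|M_i\|_{2k}\le2\cdot3^{2k}H\prod_i2^{-(\lambda_i+\eta)j_i}.
\]
So these walks have total weight at most $2\cdot6^{2k}H\cdot2^{-\eta\sum_i j_i}$.
A tight corner has depth at least $\tau'=\tau-\log_2(2L)$, and $\sum_{j\ge0}2^{-\eta j}\le2/\eta$.
Hence the probability is at most $4k(12/\eta)^{2k}2^{-\eta\tau'}$, which is at most $\eta^2$ for large $\tau$.
\end{proof}

We next record the symmetries of the random walk.
Its distribution is invariant under shifting the indices by $2$ and under the reflections $i\mapsto2j-i$. A reflection reverses the direction of the walk, and so negates the signs.
Consequently $\E[s_is_j]$ depends only on the cyclic distance between $i$ and $j$ and, when this distance is even, on the parity of $i$.

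Cut the walk into the two \emph{halves} $P=x_0,x_1,\dots,x_k$ and $P'=x_0,x_{-1},\dots,x_{-k}$.
For a walk $P$ of length $k$, let $\omega(P)$ be the product of the weights of its $k-1$ corners. Let $u(P)$ and $v(P)$ be the positions of its first edge at $x_0$ and of its last edge at $x_k$.
Let $\alpha'$ be the exponent at $x_k$, so that $\alpha'=\alpha$ for even $k$ and $\alpha'=\beta$ for odd $k$.
The weight of the closed walk is $\omega(P)\omega(P')w(P,P')$, where
\[
w(P,P')=K_\alpha\big(u(P)-u(P')\big)K_{\alpha'}\big(v(P)-v(P')\big).
\]
Also, $s_0=\sgn(u(P)-u(P'))$ and $s_k=\sgn(v(P')-v(P))$.

For every fixed pair of ends the kernel $w$ is positive semidefinite. Thus $\E[F(P)F(P')]\ge0$ for every real function $F$ on walks of length $k$.
The sign of $P$ at $x_i$ is $s_i$, while the sign of $P'$ at $x_{-i}$ is $-s_{-i}$.
The same reasoning applies when the walk is cut at $x_j$ and $x_{j+k}$. Hence for every $j$ and every $I\subseteq\{1,\dots,k-1\}$,
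\begin{equation}\label{eq:reflect}
\E\Big[\Big(\sum_{i\in I}s_{j+i}\Big)\Big(\sum_{i\in I}s_{j-i}\Big)\Big]\le0.
\end{equation}

\subsection{Opposite corners}

Let $\sigma=\E[s_0s_k]$. The next proposition is the only place where the hypothesis of the theorem is used.
In the rest of the proof the constants hidden in $O(\cdot)$ are absolute.

\begin{proposition}\label{prop:lower}
$\sigma\ge\tan^2(\pi\mu/4)-O(\eta)$.
\end{proposition}

\begin{proof}
Put $\nu=\alpha+\alpha'$ and $\vartheta=\tan^2(\pi\nu/4)$.
By Lemma~\ref{lem:scale}(i) and $\alpha\ge\beta$ we have $\mu-4\eta\le\nu<1$. (For even $k$ the upper bound uses $\mu=1/2$.)
Let $T(P,P')$ be the indicator that the corner at $x_0$ or at $x_k$ is tight, and define
\[
Y(P,P')=w(P,P')\Big(s_0s_k-\vartheta+4\eta+\frac8\eta T(P,P')\Big).
\]
Note that $|Y|\le Q$.

Fix blocks $x,y$ that are joined by a walk of length $k$, and let $\Omega_{xy}$ be the sum of $\omega(P)$ over all such walks.
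Choose $m$ of these walks, $P_1,\dots,P_m$, independently, each with the distribution $\omega/\Omega_{xy}$.
Let $\phi_{xy}$ be the probability that $P_1$ and $P_2$ form a degenerate closed walk.
With probability at least $1-m^2\phi_{xy}$ no two of the $P_i$ do so, and then their images in $G$ form a copy of $\theta_{k,m}$.

Since $m\ge\ell$, every three paths of this copy belong to a copy of $\theta_{k,\ell}$, which is reversing.
A cyclic order is determined by its triples, so the numbers $u(P_i)$ and $v(P_i)$ induce reversed cyclic orders.
Apply Lemma~\ref{lem:hilbert} with $\lambda=\alpha$ and $\lambda'=\alpha'$.
Its terms with $i\ne j$ are the numbers $Y(P_i,P_j)$, and each of its $m$ diagonal terms is at most $Q$.
So in this case $\sum_{i\ne j}Y(P_i,P_j)\ge-mQ$. In the remaining case the sum is at least $-m^2Q$.
Taking expectations and dividing by $m(m-1)$, we get
\[
\E\,Y(P_1,P_2)\ge-\frac{Q}{m-1}-2m^2Q\,\phi_{xy}.
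\]
Multiply by $\Omega_{xy}^2/Z$ and sum over $x\in A$ and $y$.
Because $w\ge1$, we have $\sum\Omega_{xy}^2\le Z$ and, by~\eqref{eq:deg}, $\sum\Omega_{xy}^2\phi_{xy}\le\zeta Z$. Therefore
\[
\sigma-\vartheta+4\eta+\frac8\eta\,\E\,T\ge-\frac Q{m-1}-2m^2Q\zeta\ge-2\eta.
\]
By Proposition~\ref{prop:tight}, $\sigma\ge\vartheta-14\eta$. Finally, $\vartheta\ge\tan^2(\pi\mu/4)-O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that Proposition~\ref{prop:lower} leads to a contradiction when $\eta$ is small.

\paragraph{Case 1: $k$ is even.}
Inequality~\eqref{eq:reflect} with $j=k/2$ and $I=\{k/2\}$ says that $\sigma\le0$.
But $\sigma\ge\tan^2(\pi/8)-O(\eta)>0$.

\medskip
For odd $k$, put $c_A=-\E[s_0s_{k-1}]$ and $c_B=-\E[s_1s_k]$.
Let $i=(k-1)/2$, and let $F(P)$ be the sum of the signs of $P$ at $x_i$ and $x_{i+1}$.
The index pairs $\{i,-i-1\}$ and $\{i+1,-i\}$ are at cyclic distance $k$.
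The pairs $\{i,-i\}$ and $\{i+1,-i-1\}$ are at cyclic distance $k-1$ and have different parities. Hence
\begin{equation}\label{eq:F}
0\le\E[F(P)F(P')]=-\E[(s_i+s_{i+1})(s_{-i}+s_{-i-1})]=c_A+c_B-2\sigma.
\end{equation}
A sum of three numbers from $\{-1,1\}$ has square at least $1$. So~\eqref{eq:deg} gives
\begin{equation}\label{eq:three}
1-\eta\le\E\big[(s_0+s_{k-1}+s_{k+1})^2\big]\le3-4c_A+2\,\E[s_{k-1}s_{k+1}].
\end{equation}
Shifting the indices by one gives the corresponding inequality for $c_B$.

\paragraph{Case 2: $k\ge5$ is odd.}
By~\eqref{eq:reflect} we have $\E[s_{j-1}s_{j+1}]\le0$ for every $j$.
Thus~\eqref{eq:three} yields $c_A,c_B\le1/2+\eta$, and~\eqref{eq:F} yields $\sigma\le1/2+\eta$.
This contradicts Proposition~\ref{prop:lower}, since $\tan^2(\pi/5)=5-2\sqrt5>0.52$.

\paragraph{Case 3: $k=3$.}
Now $\E[s_2s_4]=-c_A$, so~\eqref{eq:three} yields $c_A\le1/3+\eta$, and likewise $c_B\le1/3+\eta$.
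On the other hand, $\sigma\ge\tan^2(\pi/6)-O(\eta)=1/3-O(\eta)$.
Together with~\eqref{eq:F} this shows that
\begin{equation}\label{eq:equal}
c_A,\ c_B,\ \sigma=\tfrac13+O(\eta)\qquad\text{and}\qquad \E[F(P)F(P')]=O(\eta),
\end{equation}
where $F(P)=s_1+s_2$.

We claim that $\E[s_0F(P)]=O(\sqrt\eta)$.
For functions $F_1,F_2$ on walks of length three define
\[
\langle F_1,F_2\rangle=\frac1Z\sum F_1(P)F_2(P')\,\omega(P)\omega(P')\,K_\beta\big(v(P)-v(P')\big),
\]
where the sum is over the pairs $P,P'$ that start at a common block of $A$ and have a common last block. This form is positive semidefinite.
Use the notation of Section~\ref{sec:orders} with $\lambda=\alpha$, and regard $\chi_\pm$ as functions of $P$ through $u(P)$.
By~\eqref{eq:even},
\[
\int\langle F\chi_\pm,F\chi_\pm\rangle\,d\rho=\E[F(P)F(P')]\qquad\text{and}\qquad\int\langle\chi_\pm,\chi_\pm\rangle\,d\rho=1.
\]
Let $t=u(P)-u(P')$ be the gap at $x_0$. By~\eqref{eq:odd}, Cauchy--Schwarz and~\eqref{eq:equal},
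\[
\Big|\E\Big[F(P)\frac{J_\alpha(t)}{K_\alpha(t)}\Big]\Big|=\Big|\int\big(\langle F\chi_+,\chi_-\rangle-\langle F\chi_-,\chi_+\rangle\big)\,d\rho\Big|\le2\sqrt{\E[F(P)F(P')]}=O(\sqrt\eta).
\]
The ratio $J_\alpha(t)/K_\alpha(t)$ is at most $8$ in absolute value, and it equals $2(2^\alpha-1)s_0$ unless the corner at $x_0$ is tight.
Since $\alpha\ge(\mu-4\eta)/2\ge1/4$, the claim follows from Proposition~\ref{prop:tight}.

Let $a=\E[s_0s_1]$. We have $\E[s_0F(P)]=a-c_A$, so $a=1/3+O(\sqrt\eta)$.
Among the fifteen pairs of indices of a hexagon, six are adjacent, three are opposite, and three lie on each side of the bipartition. Therefore
\[
0\le\E\big[(s_0-s_1+s_2-s_3+s_4-s_5)^2\big]\le6-12a-6\sigma-6c_A-6c_B=-4+O(\sqrt\eta).
\]
This contradiction completes the proof.
\end{proof}

\paragraph{Remarks:}
\begin{itemize}
\item
The direction of the cyclic orders matters in Theorem~\ref{thm:main}.
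Order each side of $K_{n,n}$ cyclically and use these orders as rotations. Then the paths of every $\theta_{2,3}$ have the \emph{same} cyclic order at both ends.
For odd $k$, on the other hand, ``reversing'' may be replaced by ``order-preserving'': pass to a bipartite subgraph and reverse the rotations on one side.

\item
For even $k$ any positive constant in place of $\tan^2(\pi\nu/4)$ in Lemma~\ref{lem:hilbert} would suffice.
For $k=3$ our argument uses its exact value: the condition $k\mu\le k-1$ limits us to $\mu=2/3$, where the lower bound on $\sigma$ just meets the upper bound $1/3$.

\item
Theorem~\ref{thm:theta} takes into account crossings between adjacent edges.
This is immaterial for straight-line drawings, and for any drawing in which adjacent edges do not cross.
We do not know whether the bound holds for arbitrary drawings when only crossings between independent edges of a copy are forbidden.
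\end{itemize}

\footnotesize
\begin{thebibliography}{99}
\bibitem{AK} E. Ackerman and B. Keszegh. On the maximum number of tangencies among $1$-intersecting curves. In \emph{Proc. SoCG 2026}. arXiv:2603.11885.
\bibitem{Benson} C. T. Benson. Minimal regular graphs of girths eight and twelve. \emph{Canad. J. Math.} 18, 1966.
\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BS74} J. A. Bondy and M. Simonovits. Cycles of even length in graphs. \emph{J. Combin. Theory Ser. B} 16, 1974.
\bibitem{CN00} G. Cairns and Y. Nikolayevsky. Bounds for generalized thrackles. \emph{Discrete Comput. Geom.} 23, 2000.
\bibitem{Conlon} D. Conlon. Graphs with few paths of prescribed length between any two vertices. \emph{Bull. London Math. Soc.} 51, 2019.
\bibitem{CL17} D. Conlon and J. Lee. Finite reflection groups and graph norms. \emph{Adv. Math.} 315, 2017.
\bibitem{ERS66} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.} 1, 1966.
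\bibitem{ES70} P. Erd\H{o}s and M. Simonovits. Some extremal problems in graph theory. In \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970.
\bibitem{FS83} R. J. Faudree and M. Simonovits. On a class of degenerate extremal graph problems. \emph{Combinatorica} 3, 1983.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}. Cambridge University Press, 1952.
\bibitem{JJMT} B. Janzer, O. Janzer, A. Methuku and G. Tardos. Tight bounds for intersection-reverse sequences, edge-ordered graphs, and applications. \emph{J. London Math. Soc.} 112(4):e70324, 2025.
\bibitem{Janzer} O. Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel J. Math.} 253, 2023.
\bibitem{MT06} A. Marcus and G. Tardos. Intersection reverse sequences and geometric applications. \emph{J. Combin. Theory Ser. A} 113, 2006.
\bibitem{PPTT} J. Pach, R. Pinchasi, G. Tardos and G. T\'oth. Geometric graphs with no self-intersecting path of length three. \emph{European J. Combin.} 25, 2004.
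\bibitem{PSS07} M. J. Pelsmajer, M. Schaefer and D. \v{S}tefankovi\v{c}. Removing even crossings. \emph{J. Combin. Theory Ser. B} 97, 2007.
\bibitem{PR03} R. Pinchasi and R. Radoi\v{c}i\'c. Topological graphs with no self-intersecting cycle of length $4$. In \emph{Proc. SoCG 2003}.
\bibitem{VW19} J. Verstra\"ete and J. Williford. Graphs without theta subgraphs. \emph{J. Combin. Theory Ser. B} 134, 2019.
\end{thebibliography}

\end{document}
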